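\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{deft}{Definition}[section]
\newtheorem{exam}{Example}[section]
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\sep{\mathrm{sep}}
\title{Galois Groups over Local Fields in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction.}\label{Intro}

The computation of Galois groups by resolvents took its modern form in 1973, in the work of Stauduhar \cite{St}. Its complexity over number fields is one of the problems discussed in Lenstra's survey \cite{Le}. Here we study the same problem over local fields.

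Let $K$ be a local field with finite residue field of characteristic $p$. Let $f\in K[x]$ be separable of degree $n$, with Galois group $G\subset S_n$. Polynomials over $K$ can be factored efficiently, for instance by the algorithms which grew out of MacLane's work on valuations (see \cite{M} and \cite{GNP}). By repeated factorization one can build a splitting field of $f$ and read off $G$, at a cost of at least $|G|$. When $p>n$ the splitting field is tamely ramified, $G$ is metacyclic, and this is satisfactory. When $p\le n$ it is not. If $n$ is a power of $p$, a Sylow $p$-subgroup of $S_n$ is a Galois group over $\F_p((t))$, and its order is $p^{(n-1)/(p-1)}$.

Several methods avoid the splitting field. Jones and Roberts \cite{JR} treat low degrees. Greve and Pauli \cite{GP} determine $G$ for an Eisenstein polynomial whose ramification polygon has one side. Doris \cite{Do} gives a resolvent method for arbitrary $p$-adic polynomials, which works well in practice. But the degree of a resolvent is the index of a subgroup, and such indices can again be exponential in $n$. To our knowledge, no algorithm for the wild case has been shown to run in less than exponential time, over any local field.

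We give such an algorithm. Assume that $p\le n$, and let $\ell$ be the length of the input $(K,f)$. The following results are proved in \S\ref{Main}, for $K$ of either characteristic.

\begin{enumerate}
\item Generators of $G$ can be computed deterministically in time
$$
\ell^{O(1)}\exp\left(O\left(\sqrt{n\log n}\right)\right)
$$
(Theorem \ref{main}).
\item If the irreducible factors of $f$ have degree at most $m$, the same algorithm takes time $\ell^{O(1)}n^{O(m)}$. So the Galois group of a product of any number of polynomials of bounded degree is computable in polynomial time (Theorem \ref{main}).
\item The problem for $p$-adic fields reduces in polynomial time to the problem for fields of Laurent series (Theorem \ref{transfer}).
\end{enumerate}

We do not obtain polynomial time for arbitrary $f$. That question remains open.

The proof has two independent parts. In \S\ref{Frob} we show how to compute, in characteristic $p$, the \emph{linear span} of the image of a unipotent Galois representation over $\F_p$. The normal form used there is a matrix version of the one in Abrashkin's nilpotent Artin--Schreier theory \cite{Ab}. Our way of numbering the roots comes from the extension of local covers to the affine line, due to Harbater \cite{Ha} and to Katz and Gabber \cite{Ka}. We prove everything that we need about both.

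The span of a permutation group does not determine the group. In \S\ref{Groups} we construct a representation of subexponential dimension in which it does. We use Kaloujnine's coordinates on the Sylow subgroups of symmetric groups \cite{Kal}, with weights in the spirit of Jennings \cite{Je}.

The passage to characteristic $p$ follows the ideas of Deligne \cite{De} and of Fontaine and Wintenberger \cite{Wi}. What has to be added is a base change of polynomial degree which does not shrink $G$. Two examples are given in \S\ref{Examples}.\\

\textbf{Notation}: We write $G_F$ for the absolute Galois group of a field $F$. In characteristic $p$ we put $\wp(y)=y^p-y$, and $X^{(p)}$ is the matrix obtained from $X$ by raising each entry to the $p$-th power. A permutation $g$ is identified with the matrix over $\F_p$ whose $(i,j)$ entry is $1$ if $i=g(j)$ and $0$ otherwise. All implied constants are absolute. Since $p\le n$, we may factor polynomials over finite fields and construct their extensions deterministically in polynomial time (\cite{Be}, \cite{Sh}).

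\section{Frobenius equations: definitions and basic results.}\label{Frob}

Let $k$ be a finite field of characteristic $p$ and let $E=k((u))$, with its $u$-adic valuation $v$. Fix $\theta\in k$ with non-zero trace to $\F_p$, and put
$$
s=u^{-1},\qquad S=k[s],\qquad N=\bigoplus_{a>0,\ p\nmid a}ks^a,\qquad N'=N\oplus\F_p\theta .
$$

\begin{lem}\label{AS}
\begin{enumerate}
\item We have $E=\wp(E)\oplus N'$. If $h\ge0$ and $v(z)\ge-h$, then $z=\wp(c)+z'$ with $z'\in N'$, $v(z')\ge-h$ and $v(c)\ge-h/p$. If $z\in sS$, we may take $c\in sS$ and $z'\in N$.
\item If $c\in E$ and $\wp(c)\in S$, then $c\in S$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\wp$ respects the decomposition $E=uk[[u]]\oplus k\oplus sS$ and is bijective on the first summand. This proves 2. We have $k=\wp(k)\oplus\F_p\theta$. In $sS$, the identity $b^ps^{pa}=\wp(bs^a)+bs^a$ removes one by one the exponents divisible by $p$. Finally $\wp(sS)\cap N=0$, because a non-zero element of $\wp(sS)$ has degree divisible by $p$.
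\end{proof}

\begin{deft}
A \textbf{nilpotent algebra} is an $\F_p$-subspace $J\subset M_m(\F_p)$, closed under multiplication, such that $J^m=0$. A matrix $A\in M_m(E)$ is \textbf{unipotent} if $A\in1+J\otimes E$ for some nilpotent algebra $J$. The smallest such $J$ is denoted by $J(A)$. We say that $A$ is \textbf{reduced} if it is unipotent and the entries of $A-1$ lie in $N$.
\end{deft}

Tensor products with $J$ are taken over $\F_p$. A matrix is unipotent in this sense if and only if it is conjugate under $\GL_m(\F_p)$ to a lower unitriangular matrix. If $A-1=\sum\beta_iD_i$, with $D_i\in M_m(\F_p)$ and with the $\beta_i\in E$ linearly independent over $\F_p$, then $J(A)$ is the algebra without unit generated by the $D_i$.

\begin{lem}\label{rigid}
Let $A$ and $A'$ be unipotent, possibly of different sizes. Let $C$ be a matrix over $E$ such that $C^{(p)}A=A'C$.
\begin{enumerate}
\item If $A$ and $A'$ have entries in $S$, so does $C$.
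\item If $A-1$ and $A'-1$ have entries in $N'$, then $C$ has entries in $\F_p$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $A$ and $A'$ are lower unitriangular. Then
$$
\wp(C_{ij})=\sum_{l<i}A'_{il}C_{lj}-\sum_{l>j}C_{il}^pA_{lj}.
$$
Both statements follow from Lemma \ref{AS} by induction on $i-j$.
\end{proof}

\begin{lem}\label{reduction}
Let $J$ be a nilpotent algebra with $J^{\kappa+1}=0$. Let $A\in1+J\otimes E$ have entries of valuation at least $-h$, where $h\ge0$ is an integer. There exists $C\in1+J\otimes E$ such that
$$
A'=C^{(p)}AC^{-1}\in1+J\otimes N',
$$
and such that the entries of $C$ and $A'$ have valuation at least $-\kappa h$.

If $A\in1+J\otimes sS$, we may take $C\in1+J\otimes sS$. Then $A'$ is reduced, and it can be computed in time polynomial in $m$, $h$ and $\log|k|$.
\end{lem}
\begin{proof}
Choose a basis of $J$ adapted to the filtration by the powers $J^i$. Say that a basis element has depth $i$ if it lies in $J^i\setminus J^{i+1}$. The set
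$$
\mathcal H=\sum_{i\ge1}J^i\otimes u^{-ih}k[[u]]
$$
is a nilpotent ring, so $1+\mathcal H$ is a group. It contains $A$.

Suppose that the coefficients of $A-1$ of depth less than $i$ lie in $N'$. If $Y$ is an $E$-linear combination of the basis elements of depth $i$, then
$$
(1+Y)^{(p)}A(1+Y)^{-1}\equiv A+Y^{(p)}-Y\pmod{J^{i+1}\otimes E}.
$$
By Lemma \ref{AS} we can choose $Y$ so that the coefficients of depth $i$ on the right lie in $N'$, and so that $Y,Y^{(p)}\in\mathcal H$. The new matrix is still in $1+\mathcal H$, and we finish after $\kappa$ steps. If $A\in1+J\otimes sS$, all the entries which occur are polynomials in $s$ of degree at most $\kappa h$, and each $Y$ vanishes at $s=0$.
\end{proof}

\begin{deft}
Let $\bar S$ be the integral closure of $S$ in $E^{\sep}$. A \textbf{base point} is a $k$-algebra homomorphism $\varepsilon:\bar S\to\bar k$ such that $\varepsilon(s)=0$.
\end{deft}

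Base points exist by the lying-over theorem.

\begin{prop}\label{span}
Let $A$ be reduced, and let $X\in\GL_m(E^{\sep})$ satisfy $X^{(p)}=AX$.
\begin{enumerate}
\item The entries of $X$ lie in $\bar S$, and $\varepsilon(X)\in\GL_m(\F_p)$ for every base point $\varepsilon$.
\item Suppose that $\varepsilon(X)=1$ for some base point $\varepsilon$. Then $X\in1+J(A)\otimes\bar S$. The formula $\rho(\sigma)=X^{-1}\sigma(X)$ defines a homomorphism $\rho:G_E\to1+J(A)$, and the matrices $\rho(\sigma)-1$ span $J(A)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $J=J(A)$. There is a solution $X_0\in1+J\otimes\bar S$ of $X_0^{(p)}=AX_0$. Indeed, a coefficient $x$ of depth $i$ has to satisfy $\wp(x)=z$, where $z$ is an $S$-linear combination of $1$ and of the coefficients of smaller depth. The matrix $T=X_0^{-1}X$ satisfies $T^{(p)}=T$, so $T\in\GL_m(\F_p)$. Since $\varepsilon(A)=1$, the matrix $\varepsilon(X_0)$ also has entries in $\F_p$, and so it lies in $1+J$. This proves 1.

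If $\varepsilon(X)=1$, then $T=\varepsilon(X_0)^{-1}\in1+J$, and therefore $X\in1+J\otimes\bar S$. Each $\rho(\sigma)$ lies in $1+J\otimes\bar S$ and satisfies $\rho(\sigma)^{(p)}=\rho(\sigma)$. Hence $\rho$ is a homomorphism to $1+J$.

Let $J'\subset J$ be the span of the $\rho(\sigma)-1$. It is a nilpotent algebra. Let $M/E$ be a finite Galois extension through which $\rho$ factors, take $z\in M$ of trace $1$, and put
$$
X'=\sum_{\tau\in\Gal(M/E)}\tau(z)\rho(\tau)^{-1}\ \in\ 1+J'\otimes M .
$$
Then $\sigma(X')=X'\rho(\sigma)$, so $A'=X'^{(p)}X'^{-1}$ lies in $1+J'\otimes E$. By Lemma \ref{reduction}, after multiplying $X'$ on the left by an element of $1+J'\otimes E$, we may assume that $A'\in1+J'\otimes N'$.

The matrix $C=X'X^{-1}$ is Galois invariant and satisfies $C^{(p)}A=A'C$. By Lemma \ref{rigid} it has entries in $\F_p$. So $X'=CX$ has entries in $\bar S$, and $C=\varepsilon(X')$ lies in $1+J'$. It follows that $X\in1+J'\otimes\bar S$ and $A=X^{(p)}X^{-1}\in1+J'\otimes E$. Thus $J'=J$.
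\end{proof}

\begin{deft}
Fix a base point $\varepsilon$. A reduced matrix $A$ \textbf{belongs to} a representation $\rho:G_E\to\GL_m(\F_p)$ if there is an $X$ as in Proposition \ref{span} with $\varepsilon(X)=1$ and $\sigma(X)=X\rho(\sigma)$ for all $\sigma\in G_E$.
\end{deft}

\begin{cor}\label{calculus}
At most one reduced matrix belongs to $\rho$. Denote it by $A_\rho$ when it exists.
\begin{enumerate}
\item If $A_\rho$ and $A_{\rho'}$ exist, then $A_{\rho\otimes\rho'}$ is obtained by applying Lemma \ref{reduction} to $A_\rho\otimes A_{\rho'}$.
\item If $A_\rho$ exists and $\Theta$ is a unital homomorphism from the span of $\rho(G_E)$ to a matrix algebra over $\F_p$, then $A_{\Theta\circ\rho}=\Theta(A_\rho)$.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that $A$ and $A'$ belong to $\rho$, with solutions $X$ and $X'$. Then $C=X'X^{-1}$ has entries in $\F_p$ by Lemma \ref{rigid}, and $\varepsilon(C)=1$. So $X=X'$ and $A=A'$.

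For 1, let $X$ and $X'$ be the solutions for $\rho$ and $\rho'$, and use $C(X\otimes X')$. Here $C$ is given by Lemma \ref{reduction} and satisfies $\varepsilon(C)=1$. For 2, use $\Theta(X)$, which is defined by Proposition \ref{span}.
\end{proof}

\section{Permutation $p$-groups: weights and characters.}\label{Groups}

\begin{deft}
A \textbf{frame} on a set $\Omega$ of $n$ elements is a partition of $\Omega$, together with a bijection $(x_1,\dots,x_r):O\to\F_p^r$ for each part $O$, where $r\ge0$ depends on $O$. The \textbf{group of the frame} consists of the permutations $g$ which preserve each part and are such that, on each part, $x_i\circ g-x_i$ is a function of $x_1,\dots,x_{i-1}$ for all $i$.
\end{deft}

The group of a frame is a $p$-group.

\begin{lem}\label{frame}
Let $P$ be a $p$-group of permutations of $\Omega$. From the orbits of $P$ on $\Omega\times\Omega$ one can compute, in polynomial time, a frame whose parts are the orbits of $P$ on $\Omega$ and whose group contains $P$.
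\end{lem}
\begin{proof}
We may assume that $P$ is transitive and $n>1$. A central element of order $p$ has no fixed point, and its graph is an orbit on $\Omega\times\Omega$. So we can find, among these orbits, the graph of a permutation $z$ of order $p$ without fixed points. Any such $z$ commutes with $P$.

The group $P$ acts on $\Omega/\langle z\rangle$, and its orbits on pairs are the images of the given ones. By induction we obtain coordinates $x_1,\dots,x_{r-1}$ on $\Omega/\langle z\rangle$. Choose a point $\omega$ in each cycle of $z$ and put $x_r(z^i\omega)=i$. For $g\in P$, the function $x_r\circ g-x_r$ is constant on the cycles of $z$.
\end{proof}

For the rest of this section we fix a frame, with group $W$, whose largest part has $m\ge p$ elements. Put $c=m/p$.

On a part with $p^r$ elements, give $x_i$ the weight $mp^{i-1-r}$. The monomials $x^a$ with $0\le a_i<p$ form a basis of the $\F_p$-valued functions on this part. Let $|a|$ denote the weight of $x^a$. For $g\in W$ write
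$$
x_i\circ g=x_i+\sum_a t_{i,a}(g)x^a,
$$
where $x^a$ runs over the basis monomials in $x_1,\dots,x_{i-1}$.

\begin{deft}
The functions $t_{i,a}$, for all the parts, are the \textbf{coordinates} of $W$. The \textbf{weight} of $t_{i,a}$ is the weight of $x_i$ minus $|a|$. We denote by $F_w$ the space of functions $W\to\F_p$ spanned by the monomials in the coordinates of total weight at most $w$. For $w<0$ we put $F_w=0$.
\end{deft}

There are fewer than $n$ coordinates, and their weights are integers between $1$ and $c$. They identify the set $W$ with a power of $\F_p$. Hence the monomials of weight at most $w$ with all exponents less than $p$ form a basis of $F_w$.

\begin{lem}\label{dimension}
We have $\dim F_c\le n^{m/p}$ and $\dim F_c\le\exp\left(O\left(\sqrt{n\log n}\right)\right)$.
\end{lem}
\begin{proof}
A monomial of weight at most $c$ has degree at most $c$. This gives the first bound.

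On a part with $p^r$ elements, and for fixed $i$, the weights of the $t_{i,a}$ are distinct positive multiples of $c/p^{r-1}$. So, for $\eta>0$, this part has at most $\eta rp^{r-1}$ coordinates of weight at most $\eta c$. In all there are at most $\eta B$ such coordinates, where $B=(n/p)\log_pn$.

List the coordinates as $t_1,t_2,\dots$, with weights $w_1\le w_2\le\cdots$. Taking $\eta=w_i/c$ gives $w_i\ge ic/B$. If $\prod t_i^{a_i}$ has weight at most $c$, it follows that $\sum ia_i\le B$. So $\dim F_c$ is at most the total number of partitions of the integers between $0$ and $B$, which is $\exp(O(\sqrt B))$.
\end{proof}

\begin{prop}\label{characters}
Let $U$ be any subgroup of $W$. Every homomorphism $\psi:U\to\F_p$ is the restriction of an element of $F_c$. Moreover, each $F_w$ is stable under left and right translations.
\end{prop}
\begin{proof}
On each part write $x^b\circ g=\sum_a\mu_{ba}(g)x^a$. The matrices $\mu(g)$ satisfy $\mu(gh)=\mu(g)\mu(h)$, and the coordinates are among their entries. The expansion of $\prod_i(x_i+\sum_at_{i,a}x^a)^{b_i}$ is homogeneous of weight $|b|$ in the $x_i$ and the $t_{i,a}$ together. Replacing $x_i^p$ by $x_i$ only lowers weights. Therefore
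\begin{equation}\label{entries}
\mu_{ba}\in F_{|b|-|a|}.
\end{equation}

Call a map $\phi:W\to W$ \emph{admissible} if $t\circ\phi\in F_w$ for every coordinate $t$ of weight $w$. Then $F_w\circ\phi\subset F_w$ for all $w$. The identity and the constant maps are admissible. By (\ref{entries}) and the multiplicativity of $\mu$, the pointwise product of two admissible maps is admissible. In particular translations are admissible, which proves the last assertion.

Let $W(w)$ be the set of $g\in W$ at which all coordinates of weight less than $w$ vanish. A function in $F_{w-1}$ takes the same value at such a $g$ as at $1$. So, by (\ref{entries}), $g$ lies in $W(w)$ if and only if $\mu(g)=1+\nu$, with $\nu_{ba}=0$ whenever $|b|-|a|<w$. It follows that $W(w)$ is a subgroup, on which every coordinate of weight $w$ is a homomorphism.

For $e\in\F_p$ let $[e]\in\{0,\dots,p-1\}$ be its representative. Suppose that $g\in W(w)$ and $e\in F_w$. Then the map $h\mapsto g^{[e(h)]}$ is admissible. Indeed,
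$$
\mu\left(g^{[e]}\right)=\sum_{i=0}^{p-1}\binom ei\nu^i ,
$$
the function $\binom ei$ lies in $F_{iw}$, and $(\nu^i)_{ba}=0$ unless $iw\le|b|-|a|$.

Now list the coordinates as $t_1,\dots,t_M$, with weights $w_1\le\dots\le w_M$. Let $U_i$ be the set of elements of $U$ at which $t_1,\dots,t_i$ vanish. By induction, $U_{i-1}$ is a subgroup of $W(w_i)$, and $t_i$ is a homomorphism on it with kernel $U_i$. If this homomorphism is non-zero, choose $g_i\in U_{i-1}$ with $t_i(g_i)=-1$. Otherwise put $g_i=1$. Define
$$
\phi_0(h)=h,\qquad e_i=t_i\circ\phi_{i-1},\qquad\phi_i(h)=g_i^{[e_i(h)]}\phi_{i-1}(h).
$$
By induction $e_i\in F_{w_i}$, the map $\phi_i$ is admissible, and $\phi_i(U)\subset U_i$. Since $U_M$ is trivial, every $h\in U$ satisfies
$$
0=\psi(\phi_M(h))=\psi(h)+\sum_{i=1}^M\psi(g_i)e_i(h).
$$
As $w_i\le c$ for all $i$, the proof is complete.
\end{proof}

\noindent\textbf{Notation.} For $0\le w\le c$, let $R_w$ be the representation of $W$ on $F_w$ by right translations, written in the monomial basis. For a subgroup $U\subset W$, let $J_U$ be the span of the matrices $R_c(g)-1$ with $g\in U$. Put $\Delta=\dim F_c$.
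\medskip

Since $F_w$ is stable under translations on both sides, the entries of $R_w$, viewed as functions on $W$, span exactly $F_w$. For a given $g$, the matrix $R_w(g)$ is computed in time $(n\Delta)^{O(1)}$ by substituting in the basis monomials.

\begin{cor}\label{recover}
Let $P\subset W$ be a subgroup. From a basis of $J_P$ one can compute generators of $P$ in time $(n\Delta)^{O(1)}$.
\end{cor}
\begin{proof}
We keep generators of a group $U$ with $P\subset U\subset W$. At first $U=W$, generated by the elements with one coordinate equal to $1$ and the others equal to $0$. We compute $J_U$ as the algebra without unit generated by the $R_c(g)-1$, where $g$ runs over the generators of $U$.

If a linear form $\Psi$ on $J_U$ vanishes on $J_U^2$, then $g\mapsto\Psi(R_c(g)-1)$ is a homomorphism $U\to\F_p$. By Proposition \ref{characters} every homomorphism is of this form. A proper subgroup of a finite $p$-group lies in a normal subgroup of index $p$. Therefore $P\ne U$ if and only if $J_P+J_U^2\ne J_U$.

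In that case we choose a non-zero $\Psi$ vanishing on $J_P+J_U^2$, and we replace $U$ by the kernel of the corresponding homomorphism. Schreier's lemma gives generators of this kernel, and Sims's algorithm reduces their number to at most $n^2$ in polynomial time \cite{Ser}. There are fewer than $n$ such steps, because $|W|<p^n$.
\end{proof}

\section{The main results: computation of the Galois group.}\label{Main}

The input is encoded as follows, all polynomials being written densely. In characteristic $p$ we have $K=\F_q((t))$ and $f\in\F_q[t][x]$. In characteristic $0$ we have $K=\Q_p[z]/(h)$, where $h\in\Z[z]$ is monic and irreducible over $\Q_p$, and $f\in(\Z[z]/(h))[x]$. In both cases $f$ is monic and separable of degree $n\ge p$. By Krasner's lemma, every \'etale algebra of degree $n$ over such a field has a presentation of this kind.

\begin{thm}\label{main}
There is a deterministic algorithm which, on an input $(K,f)$ of length $\ell$, computes generators of the Galois group $G\subset S_n$ of $f$, for some numbering of the roots, in time
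$$
\ell^{O(1)}\exp\left(O\left(\sqrt{n\log n}\right)\right).
$$
If the irreducible factors of $f$ over $K$ have degree at most $m$, its running time is also bounded by $\ell^{O(1)}n^{O(m)}$.
\end{thm}

We first take $K=\F_q((t))$, and we allow a slightly more general input. This is a commutative $\F_q[t]$-algebra $\mathcal O$, free of rank $n$ with non-zero discriminant, given by its multiplication table. Put $L=\mathcal O\otimes_{\F_q[t]}K$. Let $\Omega$ be the set of $K$-algebra homomorphisms $L\to K^{\sep}$, and let $G$ be the image of $G_K$ in the symmetric group of $\Omega$.

To positive integers $e,r$ with $e\mid q^r-1$ we attach the fields $k=\F_{q^r}$ and $E=k((u))\subset K^{\sep}$, where $u^e=t$. We use the notation of \S\ref{Frob}. The extension $E/K$ is Galois. Its group $\Gamma$ is generated by the $q$-th power map on coefficients and by $u\mapsto\zeta u$, where $\zeta\in k$ has order $e$. It preserves $S$ and $N$. Put
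$$
D=L\otimes_KE,\qquad D^\circ=\mathcal O\otimes_{\F_q[t]}k[[u]],\qquad d=v(\operatorname{disc}\mathcal O),\qquad H=npd .
$$
We extend each $\omega\in\Omega$ to $D$ by $E$-linearity. Let $P\subset G$ be the image of $G_E$.

\begin{deft}
A \textbf{reduced basis} is an $E$-basis $y=(y_1,\dots,y_n)$ of $D$, written as a column, such that $y^{(p)}=Ay$ with $A$ reduced.
\end{deft}

\begin{prop}\label{exists}
\begin{enumerate}
\item If $y$ is a reduced basis with matrix $A$, then $P$ is a $p$-group, each $y_i$ lies in $u^{-H}D^\circ$, and the entries of $A$ have degree at most $H$ in $s$. The determinant of $y$ with respect to a basis of $\mathcal O$ has valuation $-d/2$.
\item Let $o$ be the largest order of an element of $G$. There is a pair $(e,r)$ with $e\le o$ and $r\le o^2n^2$ for which $D$ has a reduced basis.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that $P$ is a $p$-group. Then $\F_p^\Omega$ has a complete $P$-stable flag with trivial quotients. We have $D\otimes_EE^{\sep}=(E^{\sep})^\Omega$. By Galois descent, $D$ has a complete flag of $E$-subspaces $D_i$, stable under $p$-th powers, such that each $D_i/D_{i-1}$ is spanned by a vector fixed by the $p$-th power map.

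Choose a basis $z_1,\dots,z_n$ of $D^\circ$ adapted to this flag. Then $z^{(p)}=Bz$, where $B$ is lower triangular with entries in $k[[u]]$ and with diagonal entries of the form $b_i^{p-1}$, $b_i\in E^\times$. The basis $y'_i=z_i/b_i$ has a unitriangular matrix, with entries $B_{il}b_l/b_i^p$. Hence $\det(\omega(y'_i))$ is equal to its $p$-th power, and so lies in $\F_p^\times$. Comparing discriminants gives $\sum v(b_i)=d/2$. In particular $0\le v(b_i)\le d$.

Apply Lemma \ref{reduction} with $h=pd$ and $\kappa=n-1$. We obtain a basis $y''=Cy'$ whose matrix $A''$ is lower unitriangular, with off-diagonal entries in $N'$. This basis satisfies all the estimates in 1.

Now let $y$ be a reduced basis. The matrix $X=(\omega(y_i))_{i,\omega}$ satisfies $X^{(p)}=AX$. For $\sigma\in G_E$, the matrix $X^{-1}\sigma(X)$ is the permutation of $\Omega$ induced by $\sigma$. Applying Proposition \ref{span} to the basis $\varepsilon(X)^{-1}y$, we see that $P$ is a $p$-group. By Lemma \ref{rigid}, $y$ differs from $y''$ by an element of $\GL_n(\F_p)$. This proves 1.

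For 2, let $T$ be the maximal tamely ramified subextension of the splitting field, and let $e$ be its ramification index. The inertia group of $T/K$ is a cyclic subquotient of $G$, so $e\le o$. Let $r_1\le e$ be the order of $q$ modulo $e$. By Abhyankar's lemma, $T$ becomes unramified over the field attached to $(e,r_1)$. It is then cyclic over that field, of degree at most $o$. So there is an $r_2\le o^2$ such that the field attached to $(e,r_2)$ contains $T$. For this pair $P$ is a $p$-group, and we have a basis $y''$ as above.

Let $A_0$ be the value of $A''$ at $s=0$. Choose a lower unitriangular matrix $Z$ over $\bar k$ with $Z^{(p)}=A_0Z$. The Frobenius of $\bar k/k$ multiplies $Z$ on the right by a unitriangular matrix over $\F_p$, whose order is less than $pn\le n^2$. So $Z$ is defined over an extension of $k$ of degree at most $n^2$. Over this extension, the matrix of the basis $Z^{-1}y''$ is unitriangular, polynomial in $s$, and congruent to $1$ modulo $s$. Lemma \ref{reduction} turns it into a reduced basis.
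\end{proof}

The group $\Gamma$ acts on $D$ through $E$ and permutes the reduced bases. By Lemma \ref{rigid}, for a reduced basis $y$ and $\gamma\in\Gamma$ we have $\gamma y=M_\gamma y$ with $M_\gamma\in\GL_n(\F_p)$. We fix a base point $\varepsilon$. It is used only in the proofs, and is never computed.

\begin{prop}\label{compute}
In time polynomial in $\ell$, $e$ and $r$, one can decide whether $D$ has a reduced basis. If it does, one can compute in the same time the matrices $A$ and $M_\gamma$ of a reduced basis $y$ with the following properties. For some numbering of $\Omega$, the matrix $X=(\omega(y_i))_{i,\omega}$ satisfies $\varepsilon(X)=1$, and $\varepsilon'(X)$ is a permutation matrix for every base point $\varepsilon'$.
\end{prop}
\begin{proof}
\textbf{Step 1.} Let $N_H$ be the set of elements of $N$ of degree at most $H$. Define an increasing sequence of $\F_p$-subspaces of $D$ by
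$$
Y_0=0,\qquad Y_{i+1}=\left\{z\in u^{-H}D^\circ\ \middle|\ \wp(z)\in N_HY_i\right\},
$$
where $N_HY_i$ is the span of the products. We claim that an $\F_p$-basis $y=(y_1,\dots,y_b)$ of $Y_i$ is linearly independent over $E$.

Assume this for $i$. By construction $y^{(p)}=Ay$ with $A$ reduced. Suppose that $z\in Y_{i+1}$ lies in $EY_i$. The column $(y,z)$ is of the form $Cy$, and it also satisfies a Frobenius equation with a reduced matrix. So $z\in Y_i$, by Lemma \ref{rigid}. Thus $Y_{i+1}/Y_i$ embeds in the space of vectors of $D/EY_i$ fixed by the $p$-th power map. Fixed vectors which are independent over $\F_p$ are independent over $E$: otherwise take a shortest relation with one coefficient equal to $1$, and subtract it from its $p$-th power. This proves the claim.

If $\dim Y_n=n$, a basis of $Y_n$ is therefore a reduced basis. Conversely, suppose that a reduced basis exists, and take one with a lower triangular matrix. By Proposition \ref{exists} its $i$-th element lies in $Y_i$. So $\dim Y_n=n$.

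\textbf{Step 2.} We compute the spaces $Y_i$. The map $\wp$ is bijective on $uD^\circ$. Hence the elements of $Y_{i+1}$ correspond bijectively to the pairs
$$
(\bar z,a)\in\left(u^{-H}D^\circ/uD^\circ\right)\times N_H^{\,b}\qquad\text{such that}\qquad\wp(\bar z)\equiv\sum_la_ly_l\pmod{uD^\circ}.
$$
This is a linear system over $\F_p$ of polynomial size. If $z_0$ lifts $\bar z$ and $\delta=\wp(z_0)-\sum a_ly_l$, the corresponding element is $z=z_0+\delta+\delta^p+\cdots$. For $j\ge1$, we can compute $z$ modulo $u^jD^\circ$ from the $y_l$ modulo $u^{j+H}D^\circ$.

We thus lose at most $H$ digits at each of $n$ steps. We obtain $A$ exactly, and $y$ modulo $u^jD^\circ$, in time polynomial in $\ell$, $e$, $r$ and $j$.

By Proposition \ref{exists} and Cramer's rule, the coordinates of an element of $D^\circ$ in the basis $y$ have valuation at least $-nH$. So $j=(2n+2)H+1$ is enough to find, modulo $uk[[u]]$, the coordinates of the $\gamma y_i$ and of the products $y_iy_{i'}$. In particular we obtain the matrices $M_\gamma$.

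\textbf{Step 3.} Write $y_iy_{i'}=\sum_l\alpha_{ii'l}y_l$. The column of all these products satisfies a Frobenius equation with matrix $A\otimes A$. By Lemma \ref{rigid} the $\alpha_{ii'l}$ lie in $S$, so Step 2 determines them exactly.

Let $\Lambda$ be the $n$-dimensional $k$-algebra whose structure constants are the values of the $\alpha_{ii'l}$ at $s=0$. For any base point $\varepsilon'$, each column of $\varepsilon'(X)$ defines a multiplicative linear form on $\Lambda$. By Proposition \ref{span} we have $\varepsilon'(X)\in\GL_n(\F_p)$. Hence $\Lambda\cong k^n$, and the columns of $\varepsilon'(X)$ are the $n$ characters of $\Lambda$, in some order.

We find these characters by diagonalizing the multiplication operators of $\Lambda$. Let $T\in\GL_n(\F_p)$ be the matrix which has them as columns, in any order. Number $\Omega$ so that $\varepsilon(X)=T$, and replace $y$ by $T^{-1}y$.
\end{proof}

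\begin{prop}\label{tame}
For the basis of Proposition \ref{compute}, the group $G$ is generated by $P$ and by the matrices $M_\gamma$, where $\gamma$ runs over a set of generators of $\Gamma$.
\end{prop}
\begin{proof}
We first show that $\varepsilon'(X)\in P$ for every base point $\varepsilon'$. Let $C$ be the matrix given by Lemma \ref{reduction} for $A^{\otimes n}$. By Proposition \ref{span}, $CX^{\otimes n}$ is an $\bar S$-linear combination of the $g^{\otimes n}$ with $g\in P$. Since $\varepsilon'(C)=1$, the matrix $\varepsilon'(X)^{\otimes n}$ is a $\bar k$-linear combination of them. But the matrices $g^{\otimes n}$ with $g\in S_n$ are linearly independent, as one sees from the column indexed by $(1,\dots,n)$. So the permutation $\varepsilon'(X)$ lies in $P$.

Let $\sigma\in G_K$ lift $\gamma$, and let $g_\sigma\in G$ be the permutation that it induces. For $z\in D$ we have $\sigma(\omega(z))=(\sigma\omega)(\gamma z)$. Hence
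$$
\sigma(X)=M_\gamma Xg_\sigma .
$$
Let $\tau$ be an automorphism of $\bar k$ which agrees with $\gamma$ on $k$. Then $\varepsilon'=\tau^{-1}\circ\varepsilon\circ\sigma$ is a base point, and $\varepsilon'(X)=M_\gamma g_\sigma$. Thus $M_\gamma g_\sigma\in P$. Since $P$ and the $g_\sigma$ generate $G$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in characteristic $p$]
We try the pairs $(e,r)$ in order of increasing $\max(e,r)$, until Proposition \ref{compute} finds a reduced basis. By Proposition \ref{exists} this takes time $(\ell o)^{O(1)}$. The matrix $A$ so obtained is $A_\rho$, where $\rho$ is the permutation representation of $G_E$. By Proposition \ref{tame}, it remains to find generators of $P$.

Compute $A_{\rho\otimes\rho}$ by Corollary \ref{calculus}. By Proposition \ref{span}, this gives the span of the $g\otimes g$ with $g\in P$. The positions of the non-zero entries in this span give the orbits of $P$ on $\Omega\times\Omega$. If $P$ is trivial we have finished. Otherwise Lemma \ref{frame} gives a frame whose group $W$ contains $P$. We use the notation of \S\ref{Groups} for this frame, and we put $\rho_w=R_w\circ\rho$.

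We compute $A_{\rho_w}$ for $w=0,\dots,c$, starting from $A_{\rho_0}=1$. The coordinates of $W$ and the constant function $1$ are linear forms in the entries of the permutation matrix. So, for $w\ge1$, the space $F_w$ is contained in the span of the products of these entries by elements of $F_{w-1}$. This means that there is a linear map $\Theta_w$ such that
$$
R_w(g)=\Theta_w\left(g\otimes R_{w-1}(g)\right)\qquad\text{for all }g\in W.
$$
It is an algebra homomorphism on the span of the $g\otimes R_{w-1}(g)$. Its graph is the algebra generated by the pairs $(g\otimes R_{w-1}(g),R_w(g))$, where $g$ runs over generators of $W$. So $\Theta_w$ is computable in time $(n\Delta)^{O(1)}$. By Corollary \ref{calculus}, we obtain $A_{\rho_w}$ by reducing $A\otimes A_{\rho_{w-1}}$ and applying $\Theta_w$.

We must check that the degrees in $s$ stay small during this recursion. The entries of $R_w$ are linear forms in the entries of $g^{\otimes w}$. By Corollary \ref{calculus} and the uniqueness stated there, $A_{\rho_w}$ is the image of $A_{\rho^{\otimes w}}$ under a linear map defined over $\F_p$. Now $A^{\otimes w}$ has degree at most $wH$. The filtration of the $w$-th tensor power induced by a flag for $A$ shows that $J(A^{\otimes w})^{wn}=0$. By Lemma \ref{reduction}, the entries of $A_{\rho_w}$ have degree at most $w^2nH\le n^3H$.

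By Proposition \ref{span} we have $J(A_{\rho_c})=J_P$. Corollary \ref{recover} now gives generators of $P$.

The total time is $(\ell o\Delta)^{O(1)}$. By Landau's theorem \cite{La}, an element of $S_n$ has order at most $\exp((1+o(1))\sqrt{n\log n})$. If the orbits of $G$ have at most $m$ elements, then the same holds for $P$, and $o\le m!\le n^m$. Both bounds now follow from Lemma \ref{dimension}.
\end{proof}

The case of characteristic $0$ follows from the case just proved and from the next theorem.

\begin{thm}\label{transfer}
Let $(K,f)$ be an input of characteristic $0$. In time $\ell^{O(1)}$ one can compute a finite field $k_0$ of characteristic $p$ and a commutative $k_0[t]$-algebra $\mathcal O$, free of rank $n$ with non-zero discriminant, whose Galois group over $k_0((t))$ is isomorphic to $G$ as a permutation group.
\end{thm}

Put $L=K[x]/(f)$, and let $e_0$ be the absolute ramification index of $K$. Let $\lambda$ be the least prime greater than $n$ and $[K:\Q_p]$. Let $K_0$ be the unramified extension of $K$ of degree $\lambda$. Choose a uniformizer $\pi$ of $K$, and an integer $\xi$ of $K_0$ whose residue does not lie in the residue field of $K$. Put
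$$
\pi_0=\pi(1+\xi\pi),\qquad\pi_{i+1}^p=\pi_i,\qquad K_i=K_0(\pi_i),\qquad K_\infty=\bigcup_iK_i .
$$

\begin{lem}\label{disjoint}
The Galois group of $f$ over $K_\infty$ is $G$.
\end{lem}
\begin{proof}
Let $M$ be generated over $K$ by the roots of $f$ and by all $p$-power roots of unity. Its finite subextensions have degree prime to $\lambda$. So $\Gal(MK_0/K)=\Sigma\times\langle\tau\rangle$, where $\Sigma=\Gal(MK_0/K_0)$ maps onto $G$, and where $\tau$ has order $\lambda$ and fixes $M$. It is enough to show that $MK_0\cap K_i=K_0$ for all $i$.

Suppose that $F=MK_0\cap K_i$ is larger than $K_0$. Then $b=[K_i:F]$ divides $p^{i-1}$. The norm of $\pi_i$ to $F$ is $\pi_i^b$ times a $p$-power root of unity. So $MK_0$ contains $\pi_i^b$, and hence $\pi_1$. An element of $\Sigma$ multiplies $\pi_1$ by a $p$-th root of unity, which is fixed by $\tau$. Therefore $\tau(\pi_1)/\pi_1$ is fixed by $\Sigma$, and $\tau(\pi_0)/\pi_0$ is a $p$-th power in $K_0$. But
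$$
\tau(\pi_0)/\pi_0\equiv1+(\tau\xi-\xi)\pi\pmod{\pi^2},
$$
where $\tau\xi-\xi$ is a unit. This is impossible, since a $p$-th power in $K_0$ which is congruent to $1$ modulo $\pi$ is congruent to $1$ modulo $\pi^2$.
\end{proof}

Let $j$ be the least integer with $p^j>6n^3$, so that $p^j\le6n^4$. Normalize the valuation by $v(\pi_j)=1$, and put $\nu=v(p)=e_0p^j$.

\begin{lem}\label{different}
Let $L'$ be one of the field factors of $L\otimes_KK_j$. The different of $L'/K_j$ has valuation less than $\nu/2$.
\end{lem}
\begin{proof}
We recall three facts about a finite extension $F'/F$ of $p$-adic fields, with different $\mathfrak d$ and ramification index $e'$. Let $v_F$ be the normalized valuation of $F$, and let $G_F^x$ be the ramification groups in the upper numbering. Then
\begin{gather*}
v_F(\mathfrak d)-1+\frac1{e'}=\int_0^\infty\left(1-\frac1{[G_F^x:G_F^x\cap G_{F'}]}\right)dx,\\
v_F(\mathfrak d)-1+\frac1{e'}\le v_F(e'),\qquad\qquad G_F^x\cap G_{F'}=G_{F'}^{\psi_{F'/F}(x)},
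\end{gather*}
where $\psi_{F'/F}$ is the Herbrand function. See, respectively, \cite{CG}, \S2; \cite{Se}, Chapter III, \S6; and \cite{Wi}, \S1.

The integrand is non-increasing, and it is either $0$ or at least $1/2$. Put $a=\lfloor\log_pn\rfloor$. Applying the first two facts to the factors of $L\otimes_KK_0$, we see that $G_{K_0}^x$ fixes the roots of $f$ for $x>2e_0a$.

The conjugates of $\pi_i$ over $K_{i-1}$ are its multiples by the $p$-th roots of unity. So $K_i/K_{i-1}$ has the single ramification break $e_0p^i/(p-1)$. By transitivity, $\psi_{K_j/K_0}$ has slope $1$ near $0$, and its slope is multiplied by $p$ at each of the points $e_0(i+1/(p-1))$, $1\le i\le j$. Therefore
$$
\psi_{K_j/K_0}(2e_0a)\le2e_0ap^{2a}\le2e_0n^3 .
$$
By the third fact, $G_{K_j}^x$ fixes the roots of $f$ for $x>2e_0n^3$. By the first, the different of $L'/K_j$ has valuation at most $1+2e_0n^3<\nu/2$.
\end{proof}

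\begin{proof}[Proof of Theorem \ref{transfer}]
Let $k_0$ be the residue field of $K_0$. Let $\mathbf C$ and $\mathbf C^\flat$ be completed algebraic closures of $K$ and of $k_0((t))$. We use the following form of the theorem of Fontaine and Wintenberger (\cite{Wi}; \cite{Sc}, \S3). There are an isomorphism $G_{K_\infty}\cong G_{k_0((t))}$ and an equivariant isomorphism of $\bar k_0$-algebras
\begin{equation}\label{tilt}
\mathcal O_{\mathbf C}/p\ \cong\ \mathcal O_{\mathbf C^\flat}/t^\nu
\end{equation}
which sends $\pi_j$ to $t$. With $v(t)=1$, it preserves the valuations less than $\nu$.

Let $L'$ be a factor of $L\otimes_KK_j$, with residue field $k'$. Let $g$ be the minimal polynomial of a uniformizer of $L'$ over the maximal unramified subextension of $L'/K_j$. Modulo $p$, the coefficients of $g$ lie in $k'[t]/(t^\nu)$. Let $g^\flat\in k'[t][x]$ be the monic lift of degree less than $\nu$ in $t$. We take
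$$
\mathcal O=\prod_{L'}k'[t][x]/(g^\flat).
$$

The $K_j$-embeddings of $L'$ in $\mathbf C$ are the pairs $(\iota,\alpha)$, where $\iota:k'\to\bar k_0$ is a $k_0$-embedding and $\alpha$ is a root of $\iota g$. By Lemma \ref{different}, $\delta=v((\iota g)'(\alpha))$ is less than $\nu/2$. Let $\tilde\alpha\in\mathcal O_{\mathbf C^\flat}$ correspond to $\alpha$ under (\ref{tilt}). Then
$$
v\left((\iota g^\flat)(\tilde\alpha)\right)\ge\nu>2\delta,\qquad v\left((\iota g^\flat)'(\tilde\alpha)\right)=\delta .
$$
By Hensel's lemma, $\iota g^\flat$ has exactly one root $\alpha^\flat$ with $v(\alpha^\flat-\tilde\alpha)>\delta$. It does not depend on the choice of $\tilde\alpha$, so the map $(\iota,\alpha)\mapsto(\iota,\alpha^\flat)$ is equivariant. Distinct roots $\alpha,\beta$ of $\iota g$ satisfy $v(\alpha-\beta)\le\delta$, so the map is injective. Comparing degrees, we see that $g^\flat$ is separable and that the map is bijective. By Lemma \ref{disjoint}, the Galois group of $\mathcal O$ over $k_0((t))$ is $G$.

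It remains to compute $\mathcal O$. Given a number field and a prime $p$, one can compute a $p$-maximal order in polynomial time \cite{BL}. The same is true for an \'etale $\Q$-algebra, which can be split into number fields in polynomial time \cite{Le}. In this way we find $\pi$ in $\Q[z]/(h)$. We obtain $K_0$ and $\xi$ by adjoining a root of an integer polynomial of degree $\lambda$ which is irreducible modulo $p$.

Thus $L\otimes_KK_j$ is obtained by extension of scalars from an explicit \'etale $\Q$-algebra of size $\ell^{O(1)}$. We compute a $p$-maximal order in it and reduce modulo $p$. The result is the product of the finite rings $\mathcal O_{L'}/p$, and we split it into its local factors. In each factor, $k'$ is the image of a sufficiently high power of the Frobenius, and any generator of the maximal ideal is the image of a uniformizer. We then find $g$ modulo $p$ by linear algebra.
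\end{proof}

\section{Examples.}\label{Examples}

We first carry out the method of \S\ref{Frob} by hand in degree $4$.

\begin{exam}\rm
Let $E=\F_2((u))$ and $s=u^{-1}$. Let $D=E(a,b)$, where $\wp(a)=s$ and $\wp(b)=sa$. Put $y=ab+sa+s$. Then
$$
\wp(y)=sb+s^3+s,
$$
so $(1,a,b,y)$ is a reduced basis. Its matrix is $1+sD_1+s^3D_3$, where
$$
D_1:\ a\mapsto1,\quad b\mapsto a,\quad y\mapsto b+1,\qquad\qquad D_3:\ y\mapsto1,
$$
and the basis vectors not listed are sent to $0$. We have $D_3=D_1^3$, so the Galois group spans the commutative algebra $\F_2[D_1]$.

At $s=0$ the basis becomes the basis $(1,a,b,ab)$ of the functions on $\F_2^2$. The operator $1+D_1+D_3$ is induced by the $4$-cycle $(a,b)\mapsto(a+1,b+a)$. The Galois group is transitive and commutes with this cycle, so it is cyclic of order $4$. Note that $1+D_1$ is not induced by a permutation: the coefficients of a reduced matrix give the span of the group, and not its elements.

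Now replace the second equation by $\wp(b)=s^3a$, and put $y=ab+(s^2+s)(a+1)$. Then
$$
\wp(y)=sb+(s^3+s)a+s^5+s^3+s .
$$
This time $D_1$ sends $a$ to $1$ and $b$ to $0$, while $D_3$ sends $b$ to $a$. These operators do not commute. So the Galois group is a non-abelian $2$-subgroup of $S_4$, that is, a dihedral group of order $8$.
\end{exam}

The second example shows that the representation $R_c$ cannot be replaced by a bounded tensor power of the permutation representation.

\begin{exam}\rm
Let $Q$ be a power of $p$ and put $n=2pQ^2$. Let $(\Z/pQ)^{2Q}$ act by translations on $2Q$ disjoint copies of $\Z/pQ$. Put
$$
U=\left\{x\ \middle|\ \textstyle\sum x_i\equiv0\bmod Q\right\},\qquad\psi(x)=\frac1Q\sum x_i\bmod p,\qquad U'=\ker\psi .
$$
We claim that $U$ and $U'$ have the same span in the $j$-th tensor power of the permutation representation, for all $j<Q=\sqrt{n/2p}$.

Suppose not. A subalgebra of a nilpotent algebra $J$ which maps onto $J/J^2$ is equal to $J$. So the argument of Corollary \ref{recover} shows that $\psi$ agrees on $U$ with a polynomial $\Psi$ of degree less than $Q$ in the entries of the permutation matrix.

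Let $T=\{2,\dots,2Q\}$. For $I\subset T$, let $x_I$ be the indicator vector of $\{1\}\cup I$. Then $\Psi(x_I)$ is a polynomial of degree less than $Q$ in the indicator variables of $I$. By Lucas's theorem, $\binom{2Q-1-i}{Q}\equiv1\pmod p$ for $0\le i<Q$. Checking on monomials, we obtain
$$
\sum_{|I|=Q-1}\Psi(x_I)=\Psi(x_T).
$$
Each term on the left equals $1$, so the left side is $\binom{2Q-1}{Q}=1$ in $\F_p$. The right side is $\psi(x_T)=2$. This contradiction proves the claim.
\end{exam}

\end{document}
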